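# A Short Proof of Universal Minimax Discrete Denoising under Channel Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract**

A discrete signal is observed through a memoryless channel known only to belong to a given set. Gemelos, Sigurjónsson and Weissman constructed a denoiser whose worst case conditional loss approaches that of the best sliding window scheme, almost surely and without knowledge of the source. We give a short, self-contained proof of this result, both for finite sets of feasible channels and in the general case. The error in the denoiser's estimate of its own loss is affine in the denoising rule and linear in a fixed number of channel parameters. It therefore suffices to control deterministic rules and finitely many channels, and one elementary inequality does so. The proof also allows longer windows than the original, and in the general case it takes the worst case over the entire uncertainty set.

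## 1 Introduction

When a finite-alphabet signal is corrupted by a *known* invertible Discrete Memoryless Channel (DMC), the Discrete Universal DEnoiser (DUDE) of [12] asymptotically performs as well as the best sliding window scheme. When the channel is uncertain, several source-channel pairs may explain the same noisy process, and they may call for different reconstructions. Gemelos, Sigurjónsson and Weissman [5] proposed to judge a scheme by its worst conditional expected loss over all such pairs. They proved that minimizing an empirical estimate of this loss is asymptotically optimal. Their Theorem 1 treats a finite set of feasible channels and an arbitrary noisy process. Their Theorem 2 treats an infinite set whose feasible part must be learned from a mixing process.

In [5], the first theorem rests on four lemmas, which bound deviations pattern by pattern, transfer the bounds to conditional expectations by truncation, and quantize the randomized denoisers. The second requires three more lemmas, covers of the channel set, Dini's theorem, a large deviations argument with blocks and gaps, and a coupling of two window lengths. We prove both theorems, for the same denoisers, using the following observations instead.

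1. The estimation error is affine in the denoising rule, so it is largest at a deterministic rule. By Jensen's inequality, conditioning does not increase its exponential moments. This removes the quantization and the truncation.

2. For a fixed noisy process, the error is linear in the array $\Pi^{-1}(b,x)\Pi(x,z)$ formed from the channel matrix $\Pi$. A fixed finite collection of feasible channels therefore controls all of them. This removes the covers.

3. The estimated loss is Lipschitz in the channel, with a constant independent of the window length. This removes the coupling and the need for Dini's theorem.

4. The inequality that controls the channel noise also controls the empirical distribution of a mixing process. This removes the separate large deviations argument.

The probabilistic tools are borrowed. The unbiased loss estimate is studied, for a known channel, in [9, 11, 13], and its martingale concentration is reviewed in [10]. The closest antecedents of our Lemma 2 are [5, Lemmas 1–4] and [8, Proposition 3]. The latter is a bound uniform over deterministic sliding window rules, for a known channel and without conditioning on the output. Lemma 1 follows the methods of Hoeffding [7] and Azuma [3]. The posterior formula in Lemma 3 is the one underlying the DUDE [12], and controlling a family of vectors through a basis drawn from it is an idea familiar from barycentric spanners [2]. Our contribution is the reduction of the minimax theorems to these tools, all of which are proved below in the form needed. Other work on channel uncertainty concerns implementation [6], channel estimation [1], and conditions for attaining the Bayes envelope [4]. We are not aware of an earlier simplification of the proofs in [5].

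Sections 2, 3 and 4 recall the problem, the denoiser and the criterion. Sections 5 and 6 state the two theorems, and the appendix proves them. Theorem 1 needs only Lemmas 1 and 2 and Appendix B.

## 2 Problem Statement

Let $\mathcal A$ be an alphabet of size $M\ge2$, and let $\Lambda:\mathcal A^2\to[0,\Lambda_{\max}]$ be a loss function, with $\Lambda_{\max}>0$. Bold letters denote doubly infinite sequences, and $Z_i^j=(Z_i,\dots,Z_j)$, $Z^n=Z_1^n$. A source $\mathbf X$ over $\mathcal A$ passes through a DMC whose matrix lies in a known set $\Delta$ of invertible $M\times M$ stochastic matrices. The output is $\mathbf Z$, and $X^n$ is to be reconstructed from $Z^n$.

The norm of a vector is its largest absolute entry, and that of a matrix is its largest absolute row sum. No hypothesis below depends on this choice of norms. We assume that $\Delta$ is at most countable and that
$$K=\sup_{\Pi\in\Delta}\|\Pi^{-1}\|<\infty .$$
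This covers both settings of [5]: finite sets, and sets of rational matrices with bounded inverses.

For a distribution $Q$ on $\mathcal A^{2l+1}$, let $\mathcal C_l(Q)$ be the set of invertible channels that produce $Q$ from some input distribution. The *feasible* channels are those in
$$\mathcal C_\infty(P_{\mathbf Z})=\bigcap_l\mathcal C_l(P_{Z_{-l}^l}).$$
Tensor powers of an invertible matrix are invertible, so for a feasible $\Pi$ these input distributions are unique, and hence consistent. By Kolmogorov's extension theorem, exactly one source law produces $P_{\mathbf Z}$ through $\Pi$. We write $P_\Pi$ and $E_\Pi$ for the resulting law of $(\mathbf X,\mathbf Z)$ and its expectation. The set
$$\Delta_*=\Delta\cap\mathcal C_\infty(P_{\mathbf Z})$$
contains the true channel and is therefore nonempty.

## 3 Description of the Algorithm

Let $\mathcal F_k$ be the set of sliding window denoisers of order $k$, that is, maps $f$ from $\mathcal A^{2k+1}$ to distributions on $\mathcal A$. Write a window as $(c,z)$, where $z$ is its center and $c\in\mathcal A^{2k}$ is its two-sided context. If the clean symbol is $x$, the loss of $f$ on this window is
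$$\lambda_f(x,c,z)=\sum_a\Lambda(x,a)\,f(c,z)[a].\tag{1}$$
Under the hypothesis that the channel is $\Pi$, the loss on an observed window $(c,b)$ is estimated by
$$\hat\lambda_{\Pi,f}(c,b)=\sum_{x,z}\theta_\Pi(b,x,z)\,\lambda_f(x,c,z),\qquad\theta_\Pi(b,x,z)=\Pi^{-1}(b,x)\,\Pi(x,z).\tag{2}$$
Averaging over a distribution $Q$ on windows gives
$$G_k(Q,\Pi,f)=\sum_{c,b}Q(c,b)\,\hat\lambda_{\Pi,f}(c,b).\tag{3}$$
This is the function $G_k$ of [5] written in coordinates, with the arguments of $f$ as in equations (11) and (26) of that paper.

For nonempty $\Gamma\subseteq\Delta$, let $f_{\mathrm{MM}_k}[Q,\Gamma]$ be any minimizer of the continuous function $f\mapsto\sup_{\Pi\in\Gamma}G_k(Q,\Pi,f)$ on the compact set $\mathcal F_k$. For empty $\Gamma$ it may be any rule. Let $\hat Q^{2k+1}$ be the empirical distribution of the $n-2k$ windows of length $2k+1$ in $Z^n$. The two denoisers of [5] are
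$$\begin{aligned}
\hat X_\Delta^{n,k}&:\quad\text{apply } f_{\mathrm{MM}_k}\big[\hat Q^{2k+1},\Delta\big],\\
\hat X_\Delta^{n,k,l}&:\quad\text{apply } f_{\mathrm{MM}_k}\big[\hat Q^{2k+1},\Delta\cap\mathcal C_l(\hat Q^{2l+1})\big].
\end{aligned}\tag{4}$$

## 4 Performance Criterion

Let $C_t=(Z_{t-k}^{t-1},Z_{t+1}^{t+k})$. For $\Pi\in\Delta_*$ and $f\in\mathcal F_k$, the conditional expected loss is
$$R_\Pi(f)=E_\Pi\Big[\frac1n\sum_{t=k+1}^{n-k}\lambda_f(X_t,C_t,Z_t)\,\Big|\,\mathbf Z\Big]=\frac1n\sum_{t=k+1}^{n-k}\sum_xP_\Pi(X_t=x\mid\mathbf Z)\,\lambda_f(x,C_t,Z_t).\tag{5}$$
The last expression defines it for all $f$ simultaneously. The criterion and the benchmark of [5] are
$$\mathcal L_f^{(n)}(P_{\mathbf Z},\Delta,\mathbf Z)=\sup_{\Pi\in\Delta_*}R_\Pi(f),\qquad\mu_k^{(n)}(P_{\mathbf Z},\Delta,\mathbf Z)=\min_{f\in\mathcal F_k}\mathcal L_f^{(n)}(P_{\mathbf Z},\Delta,\mathbf Z).\tag{6}$$
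Since a feasible channel determines its source, this supremum equals the one over source-channel pairs used in [5]. A denoiser $\hat X$ in (4) selects its rule as a function of $Z^n$. Its worst case conditional loss $\mathcal L_{\hat X}$ is therefore $\mathcal L^{(n)}_f$ evaluated at the selected rule.

## 5 Performance Guarantees

We allow any window lengths satisfying
$$(k_n+1)\,M^{2k_n}=o(n).\tag{7}$$

**Theorem 1** *Let $\Delta$ be finite, let $\{k_n\}$ satisfy (7), and put $\hat X^n_{univ}=\hat X_\Delta^{n,k_n}$. For every $P_{\mathbf Z}$ with $\Delta\subseteq\mathcal C_\infty(P_{\mathbf Z})$,*
$$\lim_{n\to\infty}\Big[\mathcal L_{\hat X^n_{univ}}(P_{\mathbf Z},\Delta,\mathbf Z)-\mu_{k_n}^{(n)}(P_{\mathbf Z},\Delta,\mathbf Z)\Big]=0\qquad P_{\mathbf Z}\text{-a.s.}\tag{8}$$

*Remarks:* No stationarity is assumed. The condition $k_n\le\ln n/(16\ln M)$ of [5, Theorem 1] gives $M^{2k_n}\le n^{1/8}$ and hence implies (7), so that theorem follows in full. The constant $1/16$ may be replaced by any constant below $1/2$.

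## 6 Performance Guarantees for the General Case

We now allow $\Delta$ to be infinite and to contain infeasible channels. Sets of channels are compared by
$$\rho(\Gamma,\Gamma')=\sup_{\Pi\in\Gamma}\inf_{\Pi'\in\Gamma'}\|\Pi-\Pi'\|+\sup_{\Pi'\in\Gamma'}\inf_{\Pi\in\Gamma}\|\Pi-\Pi'\|,$$
which obeys the triangle inequality. Its value is $\infty$ if exactly one of the sets is empty, and $0$ if both are. The following assumptions come from [5]. Assumption 1 there has an additional continuity clause, which we do not need.

**Assumption 1** *For every stationary process $\mathbf U$, with a bar denoting closure,*
$$\bigcap_l\overline{\Delta\cap\mathcal C_l(P_{U_{-l}^l})}=\overline{\Delta\cap\mathcal C_\infty(P_{\mathbf U})}.$$

**Assumption 2** *There are functions $b_l$, with $b_l(\varepsilon)\downarrow0$ as $\varepsilon\downarrow0$, such that all distributions $Q,Q'$ on $\mathcal A^{2l+1}$ satisfy*
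$$\rho\big(\Delta\cap\mathcal C_l(Q),\Delta\cap\mathcal C_l(Q')\big)\le b_l(\|Q-Q'\|).$$

Let $\tilde{\mathcal S}_{\{\psi_i\}}$ be the class of stationary laws whose $\psi$-mixing coefficients are bounded by $\{\psi_i\}$. That is,
$$|P(U\cap V)-P(U)P(V)|\le\psi_i\,P(U)P(V)$$
whenever $i\ge1$, the event $U$ depends on finitely many $Z_s$ with $s\le0$, and $V$ depends on finitely many $Z_s$ with $s\ge i$.

**Theorem 2** *Let $\psi_i\to0$, and let $\Delta$ satisfy Assumptions 1 and 2. There is a sequence $l_n\to\infty$, depending only on $M$, $\{\psi_i\}$ and $\{b_l\}$, with the following property. For every $\{k_n\}$ satisfying (7) and every output law $P_{\mathbf Z}\in\tilde{\mathcal S}_{\{\psi_i\}}$, the denoiser $\hat X^n_{univ}=\hat X_\Delta^{n,k_n,l_n}$ satisfies (8).*

*Remarks:* Theorem 2 of [5] asserts that, for some unbounded $\{k_n\}$ and $\{l_n\}$,
$$\limsup_{n\to\infty}\Big[\mathcal L_{\hat X^n_{univ}}(P_{\mathbf Z},\Delta_n,\mathbf Z)-\mu_{k_n}^{(n)}(P_{\mathbf Z},\Delta,\mathbf Z)\Big]\le0\qquad P_{\mathbf Z}\text{-a.s.}$$
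whenever $\Delta_n\subseteq\Delta$ and $|\Delta_n|=O(e^{\sqrt n})$. This follows from (8), because the worst case over $\Delta_n$ is at most the worst case over $\Delta$. The restriction on $|\Delta_n|$ is thus unnecessary, and $k_n$ can be chosen without regard to the mixing rate.

## 7 Conclusion

Both minimax theorems of [5] follow from one concentration inequality and the linear structure of the estimation error. Linearity replaces the randomized rules by the deterministic ones, and the feasible channels by at most $M^3$ of them. Stationarity, mixing and the two assumptions serve only to identify the feasible set. We have not revisited the unconditional variants in [5, Corollary 2 and Proposition 1].

# Appendix

## A Technical Lemmas

The first lemma is the only concentration inequality we use.

**Lemma 1** *Let $1\le r\le n$, and let $\{\mathcal G_t\}_{t\in\mathbb Z}$ be increasing $\sigma$-fields. Let $S=D_1+\dots+D_n$, where $D_t$ is $\mathcal G_t$-measurable, $|D_t|\le B$, and $E[D_t\mid\mathcal G_{t-r}]=0$. For every $\sigma$-field $\mathcal H$ and every $\delta>0$,*
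$$P\big(|E[S\mid\mathcal H]|>n\delta\big)\le2\exp\Big(-\frac{n\delta^2}{4rB^2}\Big).$$

**Proof:** For real $u$, convexity gives $e^{uD_t}\le\cosh(uB)+(D_t/B)\sinh(uB)$. Hence
$$E[e^{uD_t}\mid\mathcal G_{t-r}]\le\cosh(uB)\le e^{u^2B^2/2}.$$
Let $S_j$ be the sum of the $D_t$ with $t\equiv j\pmod r$. It has at most $2n/r$ terms. Applying the last bound to them successively, starting from the latest, gives $Ee^{uS_j}\le e^{u^2B^2n/r}$. By Jensen's inequality, used twice,
$$Ee^{uE[S\mid\mathcal H]}\le Ee^{uS}\le\frac1r\sum_{j=1}^rEe^{urS_j}\le e^{u^2rB^2n}.$$
Apply Markov's inequality with $u=\pm\delta/(2rB^2)$. $\square$

From now on $k=k_n$ satisfies (7), $n>2k$, and $B=(1+K)\Lambda_{\max}$. For $\Pi\in\Delta$, define the estimated loss
$$\hat R_\Pi(f)=\frac1n\sum_{t=k+1}^{n-k}\hat\lambda_{\Pi,f}(C_t,Z_t)=\frac{n-2k}{n}\,G_k(\hat Q^{2k+1},\Pi,f).\tag{9}$$
Thus $f_{\mathrm{MM}_k}[\hat Q^{2k+1},\Gamma]$ minimizes $\sup_{\Pi\in\Gamma}\hat R_\Pi$. For $\Pi\in\Delta_*$, define the estimation error
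$$e_n(\Pi)=\max_{f\in\mathcal F_k}\big|R_\Pi(f)-\hat R_\Pi(f)\big|.$$

**Lemma 2** *For every $P_{\mathbf Z}$ and every $\Pi\in\Delta_*$, we have $e_n(\Pi)\to0$ $P_{\mathbf Z}$-a.s.*

**Proof:** Fix $f\in\mathcal F_k$ and work under $P_\Pi$. Put
$$D_t=\lambda_f(X_t,C_t,Z_t)-\hat\lambda_{\Pi,f}(C_t,Z_t)$$
for $k<t\le n-k$, and $D_t=0$ otherwise. Since $\sum_{x,z}|\theta_\Pi(b,x,z)|\le K$, we have $|D_t|\le B$. By (2) and $\Pi\Pi^{-1}=I$,
$$\sum_b\Pi(x,b)\,\hat\lambda_{\Pi,f}(c,b)=\sum_z\Pi(x,z)\,\lambda_f(x,c,z)\qquad\text{for all }x,c.$$
Given $\mathbf X$ and $(Z_s)_{s\ne t}$, the context $C_t$ is fixed and $Z_t$ has law $\Pi(X_t,\cdot)$. The last identity therefore says that $E_\Pi[D_t\mid\mathbf X,(Z_s)_{s\ne t}]=0$. Consequently, Lemma 1 applies with
$$\mathcal G_t=\sigma\big(\mathbf X,(Z_s)_{s\le t+k}\big),\qquad r=k+1,\qquad\mathcal H=\sigma(\mathbf Z),$$
and here $E_\Pi[S\mid\mathcal H]=n\big(R_\Pi(f)-\hat R_\Pi(f)\big)$.

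The function $R_\Pi-\hat R_\Pi$ is affine on $\mathcal F_k$, which is a product of simplices. Its absolute value is thus largest at a vertex, that is, at one of the $M^{M^{2k+1}}$ deterministic rules. A union bound over these gives
$$P_{\mathbf Z}\big(e_n(\Pi)>\delta\big)\le2\exp\Big(M^{2k+1}\ln M-\frac{n\delta^2}{4(k+1)B^2}\Big).$$
By (7), the first term in the exponent is $o(n/(k+1))$, and $k=O(\ln n)$. The bound is therefore summable in $n$ for each $\delta>0$, and the Borel–Cantelli lemma completes the proof. $\square$

The remaining two lemmas are needed only for Theorem 2. The first shows that the convergence in Lemma 2 is automatically uniform in the channel.

**Lemma 3** *For every $P_{\mathbf Z}$, we have $\sup_{\Pi\in\Delta_*}e_n(\Pi)\to0$ $P_{\mathbf Z}$-a.s.*

**Proof:** For $\Pi\in\Delta_*$, consider the row vectors
$$p_t(b)=P_{\mathbf Z}\big(Z_t=b\mid(Z_s)_{s\ne t}\big),\qquad q_t(x)=P_\Pi\big(X_t=x\mid(Z_s)_{s\ne t}\big).$$
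The vector $p_t$ does not depend on $\Pi$, and $p_t(Z_t)>0$ a.s. Because the channel is memoryless, the conditional law of $(X_t,Z_t)$ given $(Z_s)_{s\ne t}$ is $q_t(x)\Pi(x,z)$. Summing over $x$ gives $p_t=q_t\Pi$, so $q_t=p_t\Pi^{-1}$. By Bayes' rule,
$$P_\Pi(X_t=x\mid\mathbf Z)=\frac{q_t(x)\Pi(x,Z_t)}{p_t(Z_t)}=\sum_b\frac{p_t(b)}{p_t(Z_t)}\,\theta_\Pi(b,x,Z_t).\tag{10}$$
By countability, (10) holds outside a single null set for all $t$ and all $\Pi\in\Delta_*$. Equations (2), (5), (9) and (10) show that $R_\Pi(f)-\hat R_\Pi(f)$ is a linear function of $\theta_\Pi\in\mathbb R^{M^3}$, whose coefficients do not depend on $\Pi$.

Choose $\Pi_1,\dots,\Pi_d\in\Delta_*$, with $d\le M^3$, such that the $\theta_{\Pi_j}$ form a basis of the span of $\{\theta_\Pi:\Pi\in\Delta_*\}$. Write $\theta_\Pi=\sum_j\alpha_j(\Pi)\theta_{\Pi_j}$. The entries of $\theta_\Pi$ are bounded by $K$, and the coordinates are linear functionals on a finite-dimensional space. Hence $A=\sup_{\Pi\in\Delta_*}\sum_j|\alpha_j(\Pi)|$ is finite. Neither the basis nor $A$ depends on $n$. By linearity,
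$$R_\Pi(f)-\hat R_\Pi(f)=\sum_{j=1}^d\alpha_j(\Pi)\big(R_{\Pi_j}(f)-\hat R_{\Pi_j}(f)\big).$$
Thus $\sup_{\Pi\in\Delta_*}e_n(\Pi)\le A\max_{j\le d}e_n(\Pi_j)$, which tends to zero a.s. by Lemma 2. $\square$

The last lemma shows that the trimmed uncertainty set approaches the feasible one.

**Lemma 4** *Under the hypotheses of Theorem 2, there is a sequence $l_n\to\infty$, depending only on $M$, $\{\psi_i\}$ and $\{b_l\}$, such that $\hat\Delta_n=\Delta\cap\mathcal C_{l_n}(\hat Q^{2l_n+1})$ satisfies $\rho(\hat\Delta_n,\Delta_*)\to0$ a.s. for every output law $P_{\mathbf Z}\in\tilde{\mathcal S}_{\{\psi_i\}}$.*

**Proof:** Write $P_l=P_{Z_{-l}^l}$ and $\Delta^{(l)}=\Delta\cap\mathcal C_l(P_l)$. We compare $\Delta^{(l)}$ first with $\Delta_*$ and then with its empirical counterpart.

The sets $\Delta^{(l)}$ decrease with $l$ and contain $\Delta_*$. For $\varepsilon>0$, the points of $\overline{\Delta^{(l)}}$ at distance at least $\varepsilon$ from $\Delta_*$ form a decreasing sequence of compact sets. By Assumption 1 their intersection is empty, so they are eventually empty. Hence
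$$\rho(\Delta^{(l)},\Delta_*)\to0.\tag{11}$$

For each $l$, choose $\eta_l>0$ with $b_l(2\eta_l)\le1/l$, and then an integer $r_l>2l$ with $\psi_{r_l-2l}\le\eta_l$. Fix $w\in\mathcal A^{2l+1}$. Then $\hat Q^{2l+1}(w)$ is the average of the indicators
$$Y_t=\mathbf 1\{Z_t^{t+2l}=w\},\qquad1\le t\le n-2l.$$
With $\mathcal G_t=\sigma(Z_s:1\le s\le t+2l)$, stationarity and mixing give
$$\big|E[Y_t\mid\mathcal G_{t-r_l}]-P_l(w)\big|\le\psi_{r_l-2l}\le\eta_l.$$
Apply Lemma 1 to the $n-2l$ variables $Y_t-E[Y_t\mid\mathcal G_{t-r_l}]$, which are bounded by $1$, taking $\mathcal H=\sigma(\mathbf Z)$. A union bound over $w$ yields, for $n\ge r_l+2l$,
$$P_{\mathbf Z}\big(\|\hat Q^{2l+1}-P_l\|>2\eta_l\big)\le\beta(n,l):=2M^{2l+1}\exp\Big(-\frac{(n-2l)\eta_l^2}{4r_l}\Big).$$

Choose $N_1<N_2<\cdots$ with $N_l\ge r_l+2l$ and $\sum_{n\ge N_l}\beta(n,l)\le2^{-l}$. Set $l_n=l$ for $N_l\le n<N_{l+1}$, with the finitely many earlier values arbitrary. These choices do not involve $P_{\mathbf Z}$, and $\sum_{n\ge N_1}\beta(n,l_n)\le1$. By the Borel–Cantelli lemma and Assumption 2, almost surely
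$$\rho(\hat\Delta_n,\Delta^{(l_n)})\le b_{l_n}(2\eta_{l_n})\le1/l_n$$
for all large $n$. Together with (11) and the triangle inequality, this proves the lemma. $\square$

## B Proof of Theorem 1

The idea is that minimizing a uniform approximation nearly minimizes the function itself. If $|g-h|\le\varepsilon$ on $\mathcal F_k$ and $\hat f$ minimizes $h$, then for every $f$,
$$g(\hat f)\le h(\hat f)+\varepsilon\le h(f)+\varepsilon\le g(f)+2\varepsilon.\tag{12}$$
Here $\Delta_*=\Delta$. Take $g=\max_{\Pi\in\Delta}R_\Pi$ and $h=\max_{\Pi\in\Delta}\hat R_\Pi$. The denoiser minimizes $h$, and $|g-h|\le\max_{\Pi\in\Delta}e_n(\Pi)$. Therefore
$$0\le\mathcal L_{\hat X^n_{univ}}(P_{\mathbf Z},\Delta,\mathbf Z)-\mu_{k_n}^{(n)}(P_{\mathbf Z},\Delta,\mathbf Z)\le2\max_{\Pi\in\Delta}e_n(\Pi).$$
Since $\Delta$ is finite, the right side tends to zero a.s. by Lemma 2. $\square$

## C Proof of Theorem 2

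The argument is the same, with one additional error from using $\hat\Delta_n$ in place of $\Delta_*$. Take $\{l_n\}$ from Lemma 4. Almost surely, $\hat\Delta_n$ is then nonempty for all large $n$.

For $\Pi,\Pi'\in\Delta$ we have $\Pi^{-1}-\Pi'^{-1}=\Pi^{-1}(\Pi'-\Pi)\Pi'^{-1}$. Hence, for every $b$,
$$\sum_{x,z}\big|\theta_\Pi(b,x,z)-\theta_{\Pi'}(b,x,z)\big|\le\|\Pi^{-1}-\Pi'^{-1}\|+K\|\Pi-\Pi'\|\le K(K+1)\|\Pi-\Pi'\|.$$
By (2) and (9), it follows that for all $n$, $k$ and $f$,
$$\big|\hat R_\Pi(f)-\hat R_{\Pi'}(f)\big|\le KB\,\|\Pi-\Pi'\|.$$

Take $g=\sup_{\Pi\in\Delta_*}R_\Pi$ and $h=\sup_{\Pi\in\hat\Delta_n}\hat R_\Pi$. Comparing each with $\sup_{\Pi\in\Delta_*}\hat R_\Pi$ gives
$$|g-h|\le\varepsilon_n:=\sup_{\Pi\in\Delta_*}e_n(\Pi)+KB\,\rho(\hat\Delta_n,\Delta_*).$$
The denoiser minimizes $h$, so by (12) the difference in (8) lies in $[0,2\varepsilon_n]$. By Lemmas 3 and 4, $\varepsilon_n\to0$ a.s. $\square$
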